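\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title{$L^2$-Euler characteristics of homotopy colimits without finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\cali}{{\mathcal I}}
\newcommand{\calm}{{\mathcal M}}
\newcommand{\caln}{{\mathcal N}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\caly}{{\mathcal Y}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
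\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathfrak H}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\CATS}{\mathsf{CAT}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\mor}{\operatorname{mor}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Fiore, L\"uck and Sauer computed the $L^2$-Euler characteristic of a homotopy colimit of categories when the indexing category $\cali$ has a finite $\cali$-$CW$-model and all categories involved are directly finite. We remove direct finiteness. We also replace the finite model by the necessary condition that $\cali$ be of type ($L^2$), provided the automorphisms of $\cali$ act through groups built from Haagerup groups by extensions and directed unions. This proviso is automatic for diagrams of finite categories, and for all diagrams if $\cali$ has amenable automorphism groups. The coefficients in the formula are the components of the functorial $L^2$-Euler characteristic of $\cali$. Removing the proviso would settle a case of L\"uck's question on twisted $L^2$-Betti numbers.
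\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

Fiore, L\"uck and Sauer \cite{FLS1} defined an $L^2$-Euler characteristic $\chi^{(2)}(\Gamma)$ for every small category $\Gamma$ of type ($L^2$). It is a sum of local terms $\chi^{(2)}(\Gamma,x)$, one for each isomorphism class of objects, and it generalizes both groupoid cardinality and the $L^2$-Euler characteristic of a group. The last part of their Homotopy Colimit Formula \cite[Theorem~4.1]{FLS2} concerns a diagram $\calc\colon\cali\to\CATS$ of categories of type ($L^2$). Suppose that $\cali$ and all $\calc(i)$ are directly finite, and that $E\cali$ has a finite $\cali$-$CW$-model with $n$-cells based at objects $i_\lambda$, $\lambda\in\Lambda_n$. Then the homotopy colimit is of type ($L^2$), and
\begin{equation}\label{equ:old}
\chi^{(2)}(\hocolim_\cali\calc)=\sum_{n\ge0}(-1)^n\sum_{\lambda\in\Lambda_n}\chi^{(2)}(\calc(i_\lambda)).
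\end{equation}

Much more is asked here of $\cali$ than of the $\calc(i)$. A nontrivial finite group has no finite model. Neither has the groupoid of finite sets, nor any group that is not finitely presented. One would like to assume only that $\cali$ is of type ($L^2$). This condition is necessary, because $\cali$ is the homotopy colimit of the diagram with value a point. The formula to expect is
\begin{equation}\label{equ:new}
\chi^{(2)}(\hocolim_\cali\calc)=\sum_{\overline{i}\in\iso(\cali)}\chi^{(2)}(\cali,i)\cdot\chi^{(2)}(\calc(i)).
\end{equation}

Let $\HH$ be the smallest class of groups which contains the countable groups with the Haagerup property and is closed under extensions and directed unions. It contains all amenable groups, free groups, Coxeter groups, groups acting properly on CAT(0) cube complexes, and discrete subgroups of $SO(n,1)$ and $SU(n,1)$, see \cite{CCJJV}. Our main result is Theorem~\ref{the:main}. It proves \eqref{equ:new} and its functorial refinement for every $\cali$ of type ($L^2$) and every summable diagram of categories of type ($L^2$), provided each $\aut(i)$ acts on $\calc(i)$, up to natural isomorphism, through a group in $\HH$. It also bounds the individual $L^2$-Betti numbers of the homotopy colimit. No category is assumed to be directly finite. If $\cali$ is of type (FF$_\IC$), no condition on the action is needed, so \eqref{equ:old} is a special case.

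The proof of \eqref{equ:old} is an induction over cells, which is no longer available. We show instead that the chain complex computing a local term of the homotopy colimit is a tensor product of the corresponding complexes for $\cali$ and $\calc(i)$. This leads to the $L^2$-homology of the first factor twisted by the $L^2$-homology of the second. The twisting is in general neither unitary nor finite-dimensional, and the main work is to show that it only rescales dimensions. For this we use a formula for von Neumann dimension modeled on the random past formula of Kieffer and Pinsker in entropy theory.

We have not been able to decide whether the condition on the action can be dropped in general. Theorem~\ref{the:obstacle} shows that dropping it would settle a case of a question of L\"uck \cite[Question~0.1]{Lueck2018} which, to our knowledge, is open.

Section~\ref{sec:local} recalls the invariants, and Section~\ref{sec:product} proves the tensor product decomposition. The random past formula is proved in Section~\ref{sec:past} and applied to twisted ranks in Section~\ref{sec:twist}. We prove the main theorem in Section~\ref{sec:main} and give examples in Section~\ref{sec:examples}. In Section~\ref{sec:comparison} we compare it with earlier results and discuss the remaining case.

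\section{Local $L^2$-Betti Numbers and Euler Characteristics}\label{sec:local}

Categories are small, modules are right modules, and chain complexes vanish in negative degrees. A $\IC\Gamma$-module is a contravariant functor from $\Gamma$ to complex vector spaces. We write $\widehat G$ for a group $G$ regarded as a category, $\caln(G)$ for its von Neumann algebra, and $\dim_G$ for $\dim_{\caln(G)}$.

Let $\cala$ be a von Neumann algebra with a faithful normal tracial state. We use the following properties of the dimension of arbitrary $\cala$-modules. See L\"uck \cite[Chapter~6]{Lueck2002}, and Sauer \cite{Sauer} for (D3) in this generality.
\begin{itemize}
\item[(D1)] For an idempotent matrix $p$ we have $\dim p\cala^k=\tr p$. The dimension of a module is the supremum of the dimensions of its finitely generated projective submodules. It is additive on short exact sequences, and the dimension of a directed union is the supremum of the dimensions. The dimension of the image of a matrix $A$ is the mass of $(0,\infty)$ in the spectral measure of $A^*A$.
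\item[(D2)] The colimit of a directed system of modules $M_\lambda$ of finite dimension has dimension $\sup_\lambda\inf_{\mu\ge\lambda}\dim\im(M_\lambda\to M_\mu)$.
\item[(D3)] Induction along a trace preserving inclusion of such algebras is exact and preserves dimension.
\item[(D4)] If $Q'\le Q$ has finite index and $C$ is a $\IC Q$-chain complex, then
\[
\dim_{Q'}H_p\bigl(C\otimes_{\IC Q'}\caln(Q')\bigr)=[Q:Q']\cdot\dim_QH_p\bigl(C\otimes_{\IC Q}\caln(Q)\bigr).
\]
\item[(D5)] The homology modules of a complex of finitely generated projective $\cala$-modules are finitely generated. The quotient of a finitely generated module by its largest submodule of dimension zero is projective.
\end{itemize}

For an object $x$ of $\Gamma$, let $T_x$ be the quotient of the covariant module $\IC\mor(x,?)$ by the submodule generated by the non-invertible morphisms. The splitting functor of \cite{FLS1} is $S_xM=M\otimes_{\IC\Gamma}T_x$. It takes values in $\IC\aut(x)$-modules.

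Call the object $x$ \emph{directly finite} if every left invertible morphism with source $x$ is invertible. If $x$ is not directly finite, then $T_x=0$. If it is, then the non-invertible morphisms with source $x$ are closed under postcomposition, so $T_x(y)$ has the isomorphisms $x\to y$ as a basis. Since $S_x\IC\mor(?,y)=T_x(y)$, in both cases $S_x$ preserves freeness, projectivity and finite generation.

\begin{definition}[Local invariants]
Let $P$ be a projective resolution of the constant $\IC\Gamma$-module $\underline\IC$. The \emph{local complex} at $x$ is $L(\Gamma,x):=S_xP$. It is well defined up to $\IC\aut(x)$-chain homotopy equivalence. Put
\begin{align*}
b^{(2)}_n(\Gamma,x)&:=\dim_{\aut(x)}H_n\bigl(L(\Gamma,x)\otimes_{\IC\aut(x)}\caln(\aut(x))\bigr),\\
h^{(2)}(\Gamma,x)&:=\sum_{n\ge0}b_n^{(2)}(\Gamma,x),\qquad
h^{(2)}(\Gamma):=\sum_{\overline x\in\iso(\Gamma)}h^{(2)}(\Gamma,x).
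\end{align*}
The category $\Gamma$ is \emph{of type} ($L^2$) if $h^{(2)}(\Gamma)<\infty$. In that case put
\[
\chi^{(2)}(\Gamma,x):=\sum_{n\ge0}(-1)^nb^{(2)}_n(\Gamma,x).
\]
These numbers are the components of the \emph{functorial $L^2$-Euler characteristic} $\chi_f^{(2)}(\Gamma)\in\ell^1(\iso(\Gamma))$, and their sum is $\chi^{(2)}(\Gamma)$.
\end{definition}

These are the invariants of \cite[Section~1]{FLS2}. They are preserved by equivalences of categories, because restriction along an equivalence preserves $\underline\IC$ and projective resolutions and commutes with the splitting functors. A category is of type (FP$_\IC$), respectively (FF$_\IC$), if $\underline\IC$ has a resolution of finite length by finitely generated projective, respectively free, modules. A finite $\Gamma$-$CW$-model for $E\Gamma$ implies type (FF$_\IC$).

We denote the bar resolution of $\underline\IC$ by $B(\Gamma)$. It is free, and its value at $c$ is the chain complex of the nerve of $c\downarrow\Gamma$. A basis element in degree $q$ is a pair $(f,d_\bullet)$ consisting of a string $d_0\to\dots\to d_q$ and a morphism $f\colon c\to d_0$.

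\section{The Local Complex of a Homotopy Colimit}\label{sec:product}

Let $\calc\colon\cali\to\CATS$ be a strict functor, and write $u_*$ for $\calc(u)$. The category $\calh=\hocolim_\cali\calc$ has objects $(i,c)$ with $c$ in $\calc(i)$. A morphism $(u,f)\colon(i,c)\to(j,d)$ consists of $u\colon i\to j$ and $f\colon u_*c\to d$, and $(v,g)(u,f)=(vu,g\circ v_*f)$. It is invertible exactly when $u$ and $f$ are. Let $\alpha(i)\colon\calc(i)\to\calh$ be the inclusion.

Fix $x=(i,c)$. Put $Q=\aut(i)$, $N=\aut(c)$ and $G=\aut(x)$, and let $Q_c\le Q$ be the stabilizer of $\overline c\in\iso(\calc(i))$. There is an exact sequence
\begin{equation}\label{equ:extension}
1\to N\to G\to Q_c\to1.
\end{equation}
The right $N$-action on $D:=S_cB(\calc(i))$ extends to a $G$-action by
\begin{equation}\label{equ:action}
(f,d_\bullet)\cdot(w,k):=w_*^{-1}(f\circ k,d_\bullet).
\end{equation}

\begin{theorem}[Local product formula]\label{the:product}
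For every functor $\calc$ there is a $\IC G$-chain homotopy equivalence
\[
L(\calh,x)\simeq L(\cali,i)\otimes_\IC D,
\]
where $G$ acts diagonally on the right-hand side.
\end{theorem}

\begin{proof}
We first check that $x$ is directly finite if and only if $i$ and $c$ are. If $u\colon i\to j$ is left invertible but not invertible, then so is $(u,\id)\colon x\to(j,u_*c)$. The same holds for $f\colon c\to d$ and $(\id,f)$. Conversely, let $i$ and $c$ be directly finite and $(v,g)(u,f)=\id_x$. Then $u$ and $v$ are invertible, and $g\circ v_*f=\id_c$. Hence $v_*f$ is invertible, and so is $f$. Thus both sides of the formula vanish if $x$ is not directly finite, and we assume from now on that it is.

We use the chain complex version of the diagram $E^\calh$ of \cite[Section~3]{FLS2}. Let $E(j)$ be the free $\IC\calh$-chain complex induced from $B(\calc(j))$ along $\alpha(j)$. Explicitly,
\[
E(j)(i',c')=\bigoplus_{u\colon i'\to j}B(\calc(j))(u_*c').
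\]
Write its basis elements as $(u;\sigma)$. A morphism $v$ of $\cali$ acts by $(u;\sigma)\mapsto(vu;v_*\sigma)$, which makes $E$ a covariant functor of $j$. The augmentation $E(?)(i',c')\to\IC\mor(i',?)$ is a quasi-isomorphism at every object.

Let $P$ be a free resolution of $\underline\IC$ over $\cali$. Tensoring with $P$ gives quasi-isomorphisms
\[
(P\otimes_{\IC\cali}E)(i',c')\to P(i')\to\IC,
\]
natural in $(i',c')$. So $P\otimes_{\IC\cali}E$ is a free resolution of $\underline\IC$ over $\calh$.

The complex $S_xE(j)$ has as basis the elements $(u;f,d_\bullet)$ with $u$ and $f$ invertible. Therefore
\[
T_i(j)\otimes_\IC D\to S_xE(j),\qquad u\otimes\sigma\mapsto(u;u_*\sigma)
\]
is an isomorphism of chain complexes, natural in $j$. An element $(w,k)\in G$ sends $(u;u_*(f,d_\bullet))$ to $(uw;u_*(fk,d_\bullet))$, which is the image of $uw\otimes w_*^{-1}(fk,d_\bullet)$. So the isomorphism is equivariant for the diagonal action, and
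\[
S_x(P\otimes_{\IC\cali}E)\cong P\otimes_{\IC\cali}S_xE\cong(P\otimes_{\IC\cali}T_i)\otimes_\IC D=S_iP\otimes_\IC D.\qedhere
\]
\end{proof}

\section{Dimensions and the Haagerup Property}\label{sec:past}

A countable group has the \emph{Haagerup property} if the constant function $1$ is a pointwise limit of positive definite functions $\varphi$ with $\varphi(1)=1$ that vanish at infinity. The property passes to subgroups.

In this section, $1\to N\to G\to\Lambda\to1$ is any extension with $\Lambda$ countable. Choose lifts $g_x\in G$ of the elements $x\in\Lambda$, with $g_1=1$, and consider the subring
\[
\calr:=\bigoplus_{x\in\Lambda}\caln(N)g_x\subseteq\caln(G).
\]
For an $\caln(N)$-module $Z$, the module $Z\otimes_{\caln(N)}\calr$ is the direct sum of the $\caln(N)$-submodules $Z_x=Z\otimes g_x$. Right multiplication by $g_y$ takes $Z_x$ to $Z_{xy}$. It preserves the dimensions of all $\caln(N)$-submodules, being semilinear for a trace preserving automorphism. For $F\subseteq\Lambda$ put $Z_F=\sum_{x\in F}Z_x$, and similarly for other families of submodules.

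Fix $\caln(N)$-modules $Y$ and $Z$ of finite dimensions $m$ and $n$, and an $\calr$-linear map
\[
f\colon Y\otimes_{\caln(N)}\calr\to Z\otimes_{\caln(N)}\calr
\]
such that $f(Y_1)\subseteq Z_T$ for a finite set $T\subseteq\Lambda$ containing $1$. Put $U_x=f(Y_x)$. Our aim is to recover
\[
\rk f:=\dim_G\im\bigl(f\otimes_\calr\caln(G)\bigr)
\]
from the function
\[
\phi_f(F,F'):=\dim_N(U_F+Z_{F'}),\qquad F,F'\subseteq\Lambda\text{ finite}.
\]

For $\caln(N)$-submodules $W,W'$ of $Z\otimes_{\caln(N)}\calr$ with $\dim_NW<\infty$, put
\[
\delta(W\mid W'):=\dim_N\bigl((W+W')/W'\bigr)=\dim_NW-\dim_N(W\cap W').
\]
By (D1), this decreases as $W'$ grows and is continuous along increasing unions in $W'$.

A \emph{height function} is a random element $\xi=(\xi_x)$ of $\Omega=\IR^\Lambda$ whose law $\mu$ is invariant under right translation of the indices. For $a\in[-\infty,\infty]$ put $U_{<a}=\sum_{\xi_x<a}U_x$ and $Z_{<a}=\sum_{\xi_x<a}Z_x$. Define random variables
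\[
u(s):=\delta(U_1\mid U_{<\xi_1}+Z_{<\xi_1-s}),\qquad
z(s):=\delta(Z_1\mid U_{<\xi_1+s}+Z_{<\xi_1}).
\]
A superscript $F$ indicates that only indices in a finite set $F$ are used in the sums $U_{<a}$ and $Z_{<a}$. As $F$ increases to $\Lambda$, the variables $u^F(s)$ and $z^F(s)$ decrease to $u(s)$ and $z(s)$. In particular the latter are measurable and are determined by $\phi_f$ and $\xi$.

\begin{theorem}[Random past formula]\label{the:past}
If $\Lambda$ has the Haagerup property, then
\[
\rk f=n-\inf_\xi\IE\,z(\infty),
\]
where $\xi$ ranges over all height functions. In particular, if $f'$ is such a map for another extension of $\Lambda$, and $\phi_f=\kappa\cdot\phi_{f'}$ for some $\kappa\ge0$, then $\rk f=\kappa\cdot\rk f'$.
\end{theorem}

The model for this statement is the Kieffer--Pinsker entropy formula for amenable groups \cite{Kieffer,AMR}. For non-amenable groups, random order entropy is in general only an upper bound. See Austin \cite{Austin}, who proves a random order formula for Fuglede--Kadison determinants and also passes to a crossed product to do so. Our first lemma holds for every countable $\Lambda$.

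\begin{lemma}[Bounds from a height function]\label{lem:bounds}
Let $\xi$ be a height function, let $s>0$, and suppose that $\eta:=\sum_{x\in TT^{-1}}\IE|\xi_x-\xi_1|$ is finite. Then
\[
n-\IE\,z(\infty)\le\rk f\le\IE\,u(s)+n\eta/s.
\]
\end{lemma}

\begin{proof}
For an event $B\subseteq\Omega$, let $yB$ be the event obtained by replacing each $\xi_x$ by $\xi_{xy^{-1}}$ in the description of $B$. Let $\calm=L^\infty(\Omega,\mu)\rtimes G$ be the von Neumann crossed product in which $N$ acts trivially and $g_y1_Bg_y^{-1}=1_{yB}$. The $\calm$-module
\[
\bX:=(Z\otimes_{\caln(N)}\calr)\otimes_\calr\calm=Z\otimes_{\caln(N)}\calm
\]
has dimension $n$.

For an $\caln(N)$-submodule $W$ of $Z\otimes_{\caln(N)}\calr$, let $[W,B]\subseteq\bX$ be the submodule generated by the elements $w\otimes1_B$ with $w\in W$. This construction takes finite sums in $W$ and finite unions in $B$ to sums, and $[Wg_y,B]=[W,yB]$. Moreover,
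\begin{equation}\label{equ:corner}
\dim_\calm\frac{[W,B]+[W',B]}{[W',B]}\le\mu(B)\cdot\delta(W\mid W').
\end{equation}
Indeed, the module on the left is a quotient of $((W+W')/W')\otimes_{\caln(N)}1_B\calm$. The latter has dimension $\mu(B)\delta(W\mid W')$. To see this, apply (D3) to the map from $\caln(N)$ to the central corner $1_B\calm_0$ of $\calm_0=L^\infty(\Omega)\mathbin{\overline\otimes}\caln(N)$, with its normalized trace, and then to $\calm_0\subseteq\calm$.

For a Borel set $J\subseteq\IR$ put $\bU(J)=[U_1,\{\xi_1\in J\}]$ and $\bZ(J)=[Z_1,\{\xi_1\in J\}]$. Then
\begin{equation}\label{equ:contained}
[U_x,B]\subseteq\bU(J)\quad\text{and}\quad[Z_x,B]\subseteq\bZ(J)\qquad\text{if $\xi_x\in J$ on $B$}.
\end{equation}
We have $\bZ(\IR)=\bX$, and $\dim\bU(\IR)=\rk f$ by (D3). Put
\[
\bX(a,c):=\bU((-\infty,a))+\bZ((-\infty,c)).
\]
We claim that for $a<b$ and $c$ in $[-\infty,\infty]$,
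\begin{equation}\label{equ:layer}
\dim\frac{\bX(b,c)}{\bX(a,c)}\le\IE\bigl[1_{a\le\xi_1<b}\cdot\delta(U_1\mid U_{<\xi_1}+Z_{<c})\bigr].
\end{equation}

Fix a finite set $F$. Partition the event $\{a\le\xi_1<b\}$ according to the sets $\{x\in F\mid\xi_x<a\}$ and $\{x\in F\mid\xi_x<c\}$. On each piece $B$ the module $W'=U^F_{<a}+Z^F_{<c}$ is constant, and $[W',B]\subseteq\bX(a,c)$ by \eqref{equ:contained}. Apply \eqref{equ:corner} with $W=U_1$, sum over the pieces, and let $F$ increase to $\Lambda$. This gives \eqref{equ:layer} with $U_{<a}$ in place of $U_{<\xi_1}$.

Now apply this weaker estimate to each interval of a finite partition of $[a,b)$ and add. Refine the partition successively, so that the partition points become dense. The left end point $a'$ of the interval containing $\xi_1$ then increases to $\xi_1$, and $U_{<a'}$ increases to $U_{<\xi_1}$. Dominated convergence proves \eqref{equ:layer}.

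The same proof works with the roles of $U$ and $Z$ exchanged. With $a=-\infty$ and $b=c=\infty$ it gives
\[
n-\rk f=\dim\bigl(\bX/\bU(\IR)\bigr)\le\IE\,z(\infty),
\]
which is the first inequality.

For the second, cut $\IR$ into the slabs $J_k=[\theta+ks,\theta+(k+1)s)$, $k\in\IZ$. Let $B_0$ be the event that the $\xi_x$ with $x\in T$ do not all lie in one slab. Let $B_1$ be the corresponding event for $TT^{-1}$. The average of $\mu(B_1)$ over $\theta\in[0,s)$ is at most $\eta/s$, so we can fix $\theta$ with $\mu(B_1)\le\eta/s$. Put $\bB=[Z_1,B_1]$, so that $\dim\bB\le n\eta/s$.

Since $U_1\subseteq Z_T$ and $yB_0\subseteq B_1$ for $y\in T$, we have $[U_1,B_0]\subseteq\bB$. Together with \eqref{equ:contained} this shows
\[
\bU(J)\subseteq\bZ(J)+\bB\qquad\text{whenever $J$ is a union of slabs}.
\]
The modules $[Z_1,B]=Z\otimes_{\caln(N)}1_B\calm$ are the images of commuting idempotents of $\bX$, and $[Z_1,B]\cap[Z_1,B']=[Z_1,B\cap B']$. Hence for a slab $J_k=[a,b)$,
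\[
\bU(J_k)\cap\bX(a,a)\subseteq\bigl(\bZ(J_k)+\bB\bigr)\cap\bigl(\bZ((-\infty,a))+\bB\bigr)=\bB.
\]
It follows that
\[
\dim\frac{\bU(J_k)+\bB}{\bB}\le\dim\frac{\bX(b,a)}{\bX(a,a)}\le\IE\bigl[1_{\xi_1\in J_k}\cdot u(s)\bigr].
\]
The last step uses \eqref{equ:layer} and the fact that $\xi_1-s<a$ when $\xi_1\in J_k$. Sum over $|k|\le k_0$. By \eqref{equ:corner}, the remaining slabs contribute at most $m$ times the probability that $\xi_1$ lies in one of them, which tends to $0$ as $k_0\to\infty$. We obtain $\dim\bU(\IR)\le\IE\,u(s)+\dim\bB$.
\end{proof}

To compare the two bounds, we move the family $(Z_x)$ past the family $(U_x)$ by varying $s$. Each exchange of two members leaves the expectation of $u+z$ unchanged. The next lemma controls the contribution from infinity.

\begin{lemma}[Exchange estimate]\label{lem:exchange}
Let $\xi$ be a centered Gaussian height function with $\IE\,\xi_x\xi_y=\varphi(xy^{-1})$ and $\varphi(1)=1$. Suppose that its finite-dimensional distributions are nondegenerate, and that $F_0=\{x\mid\varphi(x)>1/2\}$ is finite. Then for $s>0$,
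\[
\IE[u(s)+z(s)]\le\IE[u(-s)+z(-s)]+2sm.
\]
\end{lemma}

\begin{proof}
Almost surely the $\xi_x$ are distinct and no two of them differ by $s$. For $x,y\in\Lambda$, put $W=U_{<\xi_x}+Z_{<\xi_y}$ and
\[
I(x,y):=\delta(U_x\mid W)-\delta(U_x\mid W+Z_y)=\delta(Z_y\mid W)-\delta(Z_y\mid W+U_x)\ge0.
\]
The two expressions agree by additivity. Let $B_y$ be the event $|\xi_y-\xi_1|<s$.

The nonincreasing function $a\mapsto\delta(Z_1\mid U_{<a}+Z_{<\xi_1})$ jumps by at least $I(x,1)$ at $a=\xi_x$. Invariance under right translations therefore gives
\begin{equation}\label{equ:transport}
\IE[z(-s)-z(s)]\ge\sum_{x\in\Lambda}\IE[1_{B_x}I(x,1)]=\sum_{y\in\Lambda}\IE[1_{B_y}I(1,y)].
\end{equation}
For a finite set $F\supseteq F_0$ we have the telescoping sum
\begin{equation}\label{equ:telescope}
u^F(s)-u^F(-s)=\sum_{y\in F}1_{B_y}I^F(1,y).
\end{equation}
We claim that
\begin{equation}\label{equ:far}
\sum_{y\in F\setminus F_0}\IE[1_{B_y}I^F(1,y)]\le2sm.
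\end{equation}

Write $t=\xi_1$ and $\xi_x=\varphi(x)t+r_x$. The vector $r=(r_x)_{x\in F\setminus\{1\}}$ is independent of $t$ and has a density. For $x\ne1$ put $c_x=1-\varphi(x)>0$. Fix $r$ and $\sigma\in(-s,s)$, and let $t$ vary. For $x,y\in F\setminus\{1\}$,
\[
\xi_x<\xi_1\iff t>\frac{r_x}{c_x},\qquad
\xi_y<\xi_1-\sigma\iff t>t_y:=\frac{r_y+\sigma}{c_y}.
\]
For $x=1$ or $y=1$, the corresponding condition does not depend on $t$. So $u^F(\sigma)$ is a nonincreasing step function of $t$ with values in $[0,m]$.

For almost all $(r,\sigma)$ the thresholds above are pairwise distinct. At $t=t_y$ we have $\xi_y=\xi_1-\sigma$, so the jump there is the value of $I^F(1,y)$ at the point $(t_y,r)$. Consequently
\[
\sum_{y\in F\setminus\{1\}}I^F(1,y)(t_y,r)\le m.
\]
Let $\gamma$ be the standard Gaussian density. The substitution $\sigma=c_yt-r_y$ gives
\[
\IE[1_{B_y}I^F(1,y)]=\IE_r\int_{-s}^sI^F(1,y)(t_y,r)\,\frac{\gamma(t_y)}{c_y}\,d\sigma.
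\]
For $y\notin F_0$ we have $\gamma\le1/2\le c_y$. Summing over these $y$ proves \eqref{equ:far}.

Take expectations in \eqref{equ:telescope}, use \eqref{equ:far}, and let $F$ increase to $\Lambda$. Since $F_0$ is finite and $I^F(1,y)\to I(1,y)$ boundedly,
\[
\IE[u(s)-u(-s)]\le2sm+\sum_{y\in F_0}\IE[1_{B_y}I(1,y)].
\]
The lemma now follows from \eqref{equ:transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:past}]
Let $\varphi_k\to1$ be as in the definition of the Haagerup property. Replace $\varphi_k$ by $(1-\frac1k)\operatorname{Re}\varphi_k+\frac1k1_{\{1\}}$. The associated Gaussian height functions satisfy the hypotheses of Lemma~\ref{lem:exchange}, and $\eta\to0$ as $k\to\infty$.

We have $z(\infty)\le z(s)$ and $z(-s)\le n$. Also $u(-s)=0$ as soon as $\xi_y<\xi_1+s$ for all $y\in T$, so $\IE\,u(-s)\le m\eta/s$. The two lemmas give
\[
\rk f+\IE\,z(\infty)\le\IE[u(s)+z(s)]+n\eta/s\le n+(m+n)\eta/s+2sm.
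\]
Let $k\to\infty$ and then $s\to0$. This proves $\rk f\le n-\inf_\xi\IE\,z(\infty)$. The reverse inequality is the first bound of Lemma~\ref{lem:bounds}. For the last assertion, note that $n$ and each $z^F(\infty)$ are linear in $\phi_f$.
\end{proof}

\section{Twisted Ranks}\label{sec:twist}

Let $1\to N\to G\to Q\to1$ be an extension of groups, and write $\overline g\in Q$ for the image of $g\in G$.

\begin{definition}[Twisting module]
A \emph{twisting module} is an $\caln(N)$-module $V$ with $\dim_NV<\infty$, together with a linear right $G$-action which extends the action of $N$ and satisfies $(va)g=(vg)(g^{-1}ag)$ for $a\in\caln(N)$. The $\caln(G)$-module $M=V\otimes_{\caln(N)}\caln(G)$ then carries a left $Q$-action
\[
\overline g\cdot(v\otimes a):=vg^{-1}\otimes ga.
\]
For an $n\times m$ matrix $A$ over $\IC Q$, let $\rk_VA$ be the $\caln(G)$-dimension of the image of $A\colon M^m\to M^n$. For $N=1$ and the trivial module $V=\IC$, this is the usual von Neumann rank $\rk A$. We call $V$ \emph{neutral on} a subgroup $K\le Q$ if
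\[
\rk_VA=\dim_NV\cdot\rk A\qquad\text{for all matrices $A$ over $\IC K$}.
\]
\end{definition}

By (D3), the rank of a matrix over $\IC K$ can be computed with $G$ replaced by the preimage $G_K$ of $K$.

\begin{lemma}[Inner twisting]\label{lem:inner}
Let $G^0$ be the group of elements of $G$ that centralize $N$ and act trivially on $V$. Then $V$ is neutral on the image $K$ of $G^0$ in $Q$.
\end{lemma}

\begin{proof}
Let $W\subseteq V$ be a finitely generated projective submodule, say $W\cong p\caln(N)^k$ with $p=p^2=p^*$. By (D3), $W\otimes_{\caln(N)}\caln(G)\cong p\caln(G)^k$ is a submodule of $M$. For $g\in G^0$, the element $\overline g$ preserves it and acts by left multiplication with $pg=gp$. We obtain a unital $*$-homomorphism $\rho\colon\IC K\to pM_k(\caln(G))p$. If $\overline g\ne1$, then $g\notin N$, so $\tr\rho(\overline g)=0$.

Hence, for an $n\times m$ matrix $A$ over $\IC K$, the moments of $\rho(A^*A)$ are $\tr p$ times those of $A^*A$. By (D1), the image of $\rho(A)$ has dimension $\dim_NW\cdot\rk A$. This differs from $\rk_VA$ by at most $m\dim_N(V/W)$, which can be made arbitrarily small by (D1).
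\end{proof}

\begin{theorem}[Twisting along groups in $\HH$]\label{the:twist}
Let $V$ be a twisting module, let $Q'\le Q$, and let $\theta\colon Q'\to\Lambda$ be a homomorphism with $\Lambda\in\HH$. If $V$ is neutral on $\ker\theta$, then it is neutral on $Q'$.
\end{theorem}

\begin{proof}
Consider the class of groups $\Lambda$ for which the assertion always holds. It is closed under directed unions, since a matrix involves only finitely many group elements. It is closed under extensions: apply the assertion first to the preimage of the normal subgroup, and then to the quotient. So we may assume that $\Lambda$ is countable with the Haagerup property and that $\theta$ is onto. Put $K=\ker\theta$.

We apply Section~\ref{sec:past} to $1\to G_K\to G_{Q'}\to\Lambda\to1$. Put $M_K=V\otimes_{\caln(N)}\caln(G_K)$. The group $Q'$ acts $\calr$-linearly on
\[
M_K\otimes_{\caln(G_K)}\calr=V\otimes_{\caln(N)}\calr
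\]
by the same formula as on $M$. An element $q$ maps the summand indexed by $x$ to the summand indexed by $\theta(q)x$. So a matrix $A$ over $\IC Q'$ defines a map $f$ as in Section~\ref{sec:past}, where $Y$ and $Z$ are finite sums of copies of $M_K$. We have $\rk f=\rk_VA$.

Choose lifts $q_x\in Q'$ of the elements $x\in\Lambda$. The action of $q_x$ identifies $M_K$ with the summand indexed by $x$, as an $\caln(G_K)$-module. Under these identifications, the restriction of $q$ to that summand is the action of $q_{\theta(q)x}^{-1}qq_x\in K$. Now $\phi_f(F,F')$ is the dimension of the image of the map
\[
Y_F\oplus Z_{F'}\to Z_{TF\cup F'}
\]
given by $f$ and the inclusion. Hence $\phi_f(F,F')=\rk_VA_{F,F'}$ for a matrix $A_{F,F'}$ over $\IC K$ that depends only on $A$, $F$, $F'$ and the lifts $q_x$.

Let $f'$ be the map obtained from the same matrix $A$ for $N=1$ and $V=\IC$. Since $V$ is neutral on $K$, we have $\phi_f=\dim_NV\cdot\phi_{f'}$. Theorem~\ref{the:past} gives $\rk_VA=\dim_NV\cdot\rk A$.
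\end{proof}

\begin{lemma}[From ranks to homology]\label{lem:homology}
If $V$ is neutral on $Q$ and $\dim_NV>0$, then for every free $\IC Q$-chain complex $C$,
\[
\dim_GH_p(C\otimes_{\IC Q}M)=\dim_NV\cdot\dim_QH_p\bigl(C\otimes_{\IC Q}\caln(Q)\bigr).
\]
\end{lemma}

\begin{proof}
Choose a basis, and write $C$ as the directed union of the subcomplexes $C^\lambda$ spanned by finitely many basis elements. For $\lambda\le\mu$, let $\pr\colon C_p^\mu\to C_p^\mu/C_p^\lambda$ be the projection. The image of $H_p(C^\lambda\otimes M)$ in $H_p(C^\mu\otimes M)$ has dimension
\[
\rk_V(\id_{C_p^\lambda})-\rk_V(\partial_p^\lambda)-\rk_V(\partial_{p+1}^\mu)+\rk_V(\pr\circ\,\partial_{p+1}^\mu).
\]
The same formula holds for $\caln(Q)$ and $\rk$. Now apply (D2).
\end{proof}

For idempotents, a trace computation applies to all groups. It is of the kind used for Euler characteristics of groups in Bass \cite{Bass}.

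\begin{lemma}[Idempotents]\label{lem:idempotent}
If $V$ is finitely generated over $\caln(N)$, then $\rk_Ve=\dim_NV\cdot\rk e$ for every idempotent matrix $e$ over $\IC Q$.
\end{lemma}

\begin{proof}
The largest submodule of $V$ of dimension zero is $G$-invariant, and dividing by it does not change $\rk_V$. By (D5) we may therefore assume $V=p\caln(N)^k$. On $M=p\caln(G)^k$, the element $\overline g$ acts by a matrix with entries in $\caln(N)g$. Its trace is $0$ for $\overline g\ne1$ and $\dim_NV$ for $\overline g=1$. So $e$ acts by an idempotent of trace $\dim_NV\cdot\tr e$, and the claim follows from (D1).
\end{proof}

\section{Homotopy Colimit Formula for Indexing Categories of Type ($L^2$)}\label{sec:main}

\begin{definition}[Monodromy in $\HH$]
A pseudo functor $\calc\colon\cali\to\CATS$ \emph{has monodromy in $\HH$} if for every object $i$ there is a homomorphism $\theta$ from $\aut(i)$ to a group in $\HH$ such that $\calc(w)$ is naturally isomorphic to the identity functor for all $w\in\ker\theta$.
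\end{definition}

The condition at $i$ holds if $\aut(i)\in\HH$. It also holds if the group of isomorphism classes of self-equivalences of $\calc(i)$ lies in $\HH$, for instance if $\calc(i)$ is a finite category.

\begin{theorem}[Homotopy Colimit Formula]\label{the:main}
Let $\cali$ be a category of type $(L^2)$, and let $\calc\colon\cali\to\CATS$ be a pseudo functor whose values are of type $(L^2)$. Put $\calh=\hocolim_\cali\calc$. Assume that
\begin{equation}\label{equ:summable}
\sum_{\overline i\in\iso(\cali)}h^{(2)}(\cali,i)\cdot h^{(2)}(\calc(i))<\infty,
\end{equation}
and that one of the following conditions holds.
\begin{enumerate}
\item[(a)] The diagram $\calc$ has monodromy in $\HH$.
\item[(b)] The category $\cali$ is of type \textup{(FF$_\IC$)}. More generally, it is of type \textup{(FP$_\IC$)}, and for every $i$ the class of $L(\cali,i)$ in $K_0(\IC\aut(i))\otimes\IQ$ is a linear combination of classes induced from finite subgroups.
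\item[(c)] The category $\cali$ is of type \textup{(FP$_\IC$)}, and each $\calc(i)$ is of type \textup{(FP$_\IC$)} or has finite automorphism groups.
\end{enumerate}
Then $\calh$ is of type $(L^2)$, and
\begin{align*}
\chi_f^{(2)}(\calh)&=\sum_{\overline i\in\iso(\cali)}\chi^{(2)}(\cali,i)\cdot\alpha(i)_*\bigl(\chi_f^{(2)}(\calc(i))\bigr),\\
\chi^{(2)}(\calh)&=\sum_{\overline i\in\iso(\cali)}\chi^{(2)}(\cali,i)\cdot\chi^{(2)}(\calc(i)).
\end{align*}
In case \textup{(a)} we have in addition, for every object $(i,c)$ and every $n$,
\begin{equation}\label{equ:betti}
b_n^{(2)}(\calh,(i,c))\le\sum_{p+q=n}b_p^{(2)}(\cali,i)\sum_{\overline d\in\aut(i)\cdot\overline c}b_q^{(2)}(\calc(i),d).
\end{equation}
Equality holds in \eqref{equ:betti} if $b_*^{(2)}(\cali,i)$ or $b_*^{(2)}(\calc(i),c)$ is concentrated in one degree.
\end{theorem}

Condition \eqref{equ:summable} holds whenever the numbers $h^{(2)}(\calc(i))$ are bounded. In cases (b) and (c) it is automatic, since only finitely many terms are nonzero.

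\begin{proof}
A pseudo functor is pseudo naturally equivalent to a strict one. Such an equivalence induces equivalences of the values and of the homotopy colimits, compatible with the functors $\alpha(i)$; see the proof of \cite[Corollary~4.2]{FLS2}. Hypotheses and conclusions are preserved, so we assume that $\calc$ is strict.

Fix $x=(i,c)$, use the notation of Section~\ref{sec:product}, and put $k=[Q:Q_c]$. The classes in $\iso(\calc(i))$ sent to $\overline x$ by $\alpha(i)$ form the $Q$-orbit of $\overline c$. There are $k$ of them, and they all have the same local Betti numbers. The modules
\[
V_q:=H_q\bigl(D\otimes_{\IC N}\caln(N)\bigr)
\]
are twisting modules for the extension \eqref{equ:extension}, with $G$-action induced by $(d\otimes a)g=dg\otimes g^{-1}ag$. Their dimensions are $\beta_q:=b_q^{(2)}(\calc(i),c)$. Put $M_q=V_q\otimes_{\caln(N)}\caln(G)$. By (D3), $M_q=H_q(D\otimes_{\IC N}\caln(G))$.

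Let $C=S_iP$, where $P$ is a projective resolution of $\underline\IC$ over $\cali$. By Theorem~\ref{the:product}, the numbers $b_n^{(2)}(\calh,x)$ are the dimensions of the homology modules of
\[
(C\otimes_\IC D)\otimes_{\IC G}\caln(G)\cong C\otimes_{\IC Q_c}\bigl(D\otimes_{\IC N}\caln(G)\bigr).
\]
Here $Q_c$ acts on the last factor by $\overline g(d\otimes a)=dg^{-1}\otimes ga$. As $C$ is projective, this first quadrant double complex has a convergent spectral sequence with
\[
E^1_{pq}=C_p\otimes_{\IC Q_c}M_q,\qquad E^2_{pq}=H_p(C\otimes_{\IC Q_c}M_q).
\]
If one page has finite total dimension, then additivity and dominated convergence show that its alternating sum of dimensions is $\chi^{(2)}(\calh,x)$.

If $\beta_q=0$, the whole $q$-th row has dimension zero. If $k=\infty$, this happens for all $q$, because $\calc(i)$ is of type ($L^2$). Then $h^{(2)}(\calh,x)=0$ and all assertions hold at $x$. So let $k<\infty$. The $\overline x$-component of the formula for $\chi_f^{(2)}$ reads
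\begin{equation}\label{equ:component}
\chi^{(2)}(\calh,x)=k\cdot\chi^{(2)}(\cali,i)\cdot\chi^{(2)}(\calc(i),c).
\end{equation}
It suffices to prove this and $h^{(2)}(\calh)<\infty$, since the formula for $\chi^{(2)}$ then follows by adding the components.

\smallskip\noindent(a) Choose $P$ free, and let $\theta$ be as in the monodromy condition. For $w\in\ker\theta$, choose a natural isomorphism $\nu\colon w_*\Rightarrow\id$. Then $g=(w,\nu_c)$ lies in $G$, and it centralizes $N$ by the naturality of $\nu$. For the same reason, the formula
\[
(f\colon c'\to d_0,\;d_\bullet)\mapsto w_*^{-1}(f\circ\nu_{c'},d_\bullet)
\]
defines a map of $\IC\calc(i)$-chain complexes from $B(\calc(i))$ to itself. It covers the identity of $\underline\IC$, so it is chain homotopic to the identity. By \eqref{equ:action}, its image under $S_c$ is the action of $g$ on $D$. Hence $g$ acts trivially on every $V_q$.

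By Lemma~\ref{lem:inner}, $V_q$ is neutral on $\ker\theta\le Q_c$. By Theorem~\ref{the:twist} it is neutral on $Q_c$. Lemma~\ref{lem:homology} and (D4) give
\[
\dim_GE^2_{pq}=k\cdot b_p^{(2)}(\cali,i)\cdot\beta_q.
\]
This proves \eqref{equ:component} and \eqref{equ:betti}. If only one row or one column has nonzero dimension, all later differentials have images of dimension zero, and \eqref{equ:betti} is an equality. Summing \eqref{equ:betti} over $n$ and $\overline x$ bounds $h^{(2)}(\calh)$ by the sum in \eqref{equ:summable}.

\smallskip\noindent(b) and (c) Choose $P$ finite projective. Then $C=0$ for all but finitely many $\overline i$, and $\bigoplus_pC_p$ is a direct summand of $(\IC Q)^{r_i}$ for some $r_i$. The total dimension of $E^1$ is at most $r_ik\sum_q\beta_q$. Summing over $\overline x$ shows that $\calh$ is of type ($L^2$).

To obtain \eqref{equ:component} from the page $E^1$, it is enough to show for each $q$ that the two homomorphisms $K_0(\IC Q)\to\IR$ given by
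\[
[W]\mapsto\dim_G(W\otimes_{\IC Q_c}M_q)\quad\text{and}\quad[W]\mapsto k\beta_q\dim_Q\bigl(W\otimes_{\IC Q}\caln(Q)\bigr)
\]
agree on $\sum_p(-1)^p[C_p]$. If the restriction of $W$ to $Q_c$ is the image of an idempotent matrix $e$, their values on $[W]$ are $\rk_{V_q}e$ and $\beta_q\rk e$.

In case (c), $V_q$ is finitely generated, either by (D5) or because $N$ is finite and $\beta_q<\infty$. So Lemma~\ref{lem:idempotent} applies. In case (b), it suffices to consider modules $W$ induced from a finite subgroup of $Q$. By the double coset formula, $e$ can be chosen block diagonal, with each block defined over a finite subgroup of $Q_c$. The module $V_q$ is neutral on the trivial group by Lemma~\ref{lem:inner}, and hence on every finite subgroup by Theorem~\ref{the:twist}. So the two values agree.
\end{proof}

For the diagrams in case (a), the hypothesis on $\cali$ is the weakest possible.

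\begin{corollary}[Characterization of type ($L^2$)]
A category $\cali$ is of type $(L^2)$ if and only if $\hocolim_\cali\calc$ is of type $(L^2)$ for every $\calc$ with monodromy in $\HH$ and $\sup_ih^{(2)}(\calc(i))<\infty$. In that case
\[
h^{(2)}(\hocolim_\cali\calc)\le h^{(2)}(\cali)\cdot\sup_ih^{(2)}(\calc(i)),
\]
and the constant $h^{(2)}(\cali)$ is optimal.
\end{corollary}

\begin{proof}
Sum \eqref{equ:betti}. For the converse and for optimality, use the constant diagram with value a point.
\end{proof}

\section{Examples of the Homotopy Colimit Formula}\label{sec:examples}

\begin{example}[Finite models]
Suppose that $E\cali$ has a finite $\cali$-$CW$-model. Its cellular chain complex shows that
\[
\chi^{(2)}(\cali,i)=\sum_{n\ge0}(-1)^n\,\bigl|\{\lambda\in\Lambda_n\mid i_\lambda\cong i\}\bigr|
\]
if $i$ is directly finite. Otherwise $\chi^{(2)}(\cali,i)=0$. So \eqref{equ:old} holds for arbitrary categories $\calc(i)$ of type ($L^2$), once the cells based at objects that are not directly finite are omitted.

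These cells do have to be omitted. Let $\cali$ be generated by $u\colon x\to y$ and $v\colon y\to x$ subject to $vu=\id_x$. The object $x$ is terminal, so there is a model with a single cell. But $x$ is not directly finite, and $\chi^{(2)}(\cali)=0$.
\end{example}

\begin{example}[Homotopy orbits]
Let a group $Q$ with $\sum_nb_n^{(2)}(Q)<\infty$ act on a category $\cald$ of type ($L^2$). If $Q\in\HH$ or $\cald$ is finite, then
\[
\chi^{(2)}(\hocolim_{\widehat Q}\cald)=\chi^{(2)}(Q)\cdot\chi^{(2)}(\cald).
\]
The homotopy orbit formula in \cite[Section~5]{FLS2} requires a finite model for $BQ$. Here $Q$ may have torsion and need not be finitely generated.

The ordinary Euler characteristic $\chi(-;\IC)$ of \cite{FLS2} satisfies no such formula. The two actions of $\IZ/2$ on a set with two elements have homotopy orbits with Euler characteristics $1$ and $2$.
\end{example}

\begin{example}[Symmetric powers]
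Let $\cald$ be of type ($L^2$). Applied to constant diagrams, the theorem gives $h^{(2)}(\cald^n)\le h^{(2)}(\cald)^n$ and $\chi^{(2)}(\cald^n)=\chi^{(2)}(\cald)^n$. The free symmetric monoidal category $\operatorname{Sym}\cald$ is the homotopy colimit of $n\mapsto\cald^n$ over $\cali=\coprod_{n\ge0}\widehat{\Sigma_n}$. Since $h^{(2)}(\cali,n)=\chi^{(2)}(\cali,n)=1/n!$, it is of type ($L^2$), and
\[
\chi^{(2)}(\operatorname{Sym}\cald)=\exp\chi^{(2)}(\cald).
\]
For this $\cali$ the local Betti numbers are concentrated in degree zero, so $h^{(2)}(\hocolim_\cali\calc)$ equals the sum in \eqref{equ:summable} for any diagram of categories of type ($L^2$). Thus the summability hypothesis cannot be dropped.
\end{example}

\section{Comparison with Results of Leinster and with L\"uck's Question}\label{sec:comparison}

\subsection{Earlier homotopy colimit formulas}
Leinster \cite[Proposition~2.8]{Leinster} proved a formula of the shape \eqref{equ:new} for his Euler characteristic of finite categories, with a weighting as the system of coefficients. In Theorem~\ref{the:main}, the role of the weighting is played by $\chi_f^{(2)}(\cali)$, and all categories may be infinite.

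Gallauer \cite{Gallauer} and Ponto--Shulman \cite{PS} computed traces on homotopy colimits of dualizable objects, in particular over finite EI-categories, with coefficients indexed by conjugacy classes of automorphisms. Case (c) of Theorem~\ref{the:main} is in the same spirit, with only the identity class contributing. Case (a) assumes no finite resolution over $\cali$ or over the $\calc(i)$, so these trace arguments do not apply to it. A spectral sequence for $L^2$-Betti numbers of extensions of measured groupoids, analogous to the one used above, is due to Sauer--Thom \cite{ST}.

\subsection{Twisted $L^2$-Betti numbers and the remaining case}
For $N=1$, a twisting module is a finite-dimensional representation of $Q$. L\"uck \cite[Question~0.1]{Lueck2018} asked whether every such representation is neutral on $Q$, and proved this for torsionfree elementary amenable groups. Kielak--Sun \cite{KS} proved it for locally indicable groups, and deduced an inequality of the shape \eqref{equ:betti} for fibrations with simply connected fiber. Boschheidgen--Jaikin-Zapirain \cite[Theorem~1.1]{BJ} proved it for sofic groups. Theorem~\ref{the:twist} concerns a different class of groups, and it allows arbitrary $N$, as homotopy colimits require.

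\begin{remark}
Suppose that $\calc(i)$ has no nontrivial automorphisms. Then $N=1$ in the proof of Theorem~\ref{the:main}, and the results just quoted can replace Theorem~\ref{the:twist}. So at such an object $i$, the monodromy condition in (a) may be replaced by the condition that $\aut(i)$ be sofic or locally indicable.
\end{remark}

We do not know whether Theorem~\ref{the:main} holds with none of (a), (b), (c) assumed. A proof would have the following consequence for arbitrary groups.

\begin{theorem}[The unrestricted statement and twisting]\label{the:obstacle}
Let $Q$ be a group all of whose $L^2$-Betti numbers vanish, and let $V$ be a finite-dimensional rational representation of $Q$. Then there are a category $\cali$ with $h^{(2)}(\cali)=0$ and a functor $\calc\colon\cali\to\CATS$ with $h^{(2)}(\calc(i))=2^{\dim V}$ for all $i$, such that the following holds. If $\hocolim_\cali\calc$ is of type $(L^2)$, then
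\[
\dim_QH_n\bigl(Q;V\otimes_\IQ\caln(Q)\bigr)=0\qquad\text{for all $n$}.
\]
\end{theorem}

\begin{proof}
Let $\caly$ be a disjoint union of abelian groups, regarded as a category. Form $\caly^+$ from $(\caly\amalg *)\times\widehat\IZ$ by adjoining an object $o$. Its only endomorphism is the identity. For $y\ne o$ we put $\mor(y,o)=\emptyset$ and $\mor(o,y)=\IZ$, with composition $(v,a)\circ b=a+b$.

We compute with the bar resolution. At $y\ne o$, the local complex is the bar complex of an infinite abelian group, so its $L^2$-Betti numbers vanish \cite[Theorem~7.2]{Lueck2002}. At $o$, it is the relative chain complex of the contractible category $o\downarrow\caly^+$ and the full subcategory on the objects other than $\id_o$. This subcategory is the product of $\caly\amalg *$ with a contractible groupoid. Hence $L(\caly^+,o)$ is quasi-isomorphic to the suspension $\Sigma C_*(B\caly;\IC)$, equivariantly for the automorphisms of $\caly$.

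Let $\caly_0$ be a countably infinite discrete category, and put $\cali=\widehat Q\times\caly_0^+$. By Theorem~\ref{the:product}, $L(\cali,o)$ is equivalent to an infinite sum of copies of $\Sigma C_*(EQ;\IC)$. The other local complexes compute the $L^2$-Betti numbers of $Q\times\IZ$, which vanish. So $h^{(2)}(\cali)=0$.

Let $\calc$ be the composite of the projection $\cali\to\widehat Q$ with the action of $Q$ on $\widehat V^+$. The map $[v_1|\dots|v_j]\mapsto v_1\wedge\dots\wedge v_j$ is an equivariant quasi-isomorphism from $C_*(B\widehat V;\IC)$ to $\bigwedge^*(V\otimes_\IQ\IC)$ with zero differential. Thus $h^{(2)}(\widehat V^+)=2^{\dim V}$.

Tensoring with $C_*(EQ;\IC)$ turns equivariant quasi-isomorphisms into $\IC Q$-chain homotopy equivalences. By Theorem~\ref{the:product}, the local complex of $\hocolim_\cali\calc$ at $(o,o)$ therefore contains, up to homotopy, infinitely many copies of $\Sigma^3C_*(EQ;\IC)\otimes_\IQ V$ as a direct summand. Its $L^2$-Betti numbers can be finite only if those of $C_*(EQ;\IC)\otimes_\IQ V$ vanish.
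\end{proof}

\end{document}
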